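\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\hla}{\widehat{\lambda}_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf The order of magnitude of the vacancy threshold for the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the spherical Poisson Boolean model in $\R^d$, $d\ge2$, with any
radius distribution having a finite $d$-th moment. We determine the
critical intensity $\la_c^*$ for percolation of the vacant region up to
an absolute constant factor. We also prove that for $d\ge3$ it always
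strictly exceeds the critical intensity $\la_c$ of the occupied region,
and that the infimum of $\la_c^*/\la_c$ over radius distributions is of
order $d2^d$.
\end{abstract}

\section{Introduction}
\label{SecIntro}

In the Boolean model of continuum percolation \cite{Hall,MR,LP}, balls
with independent random radii are placed at the points of a Poisson
process. Two phase transitions occur as the intensity grows. The union
of the balls gains an unbounded component at a value $\la_c$, and its
complement ceases to have one at a value $\la_c^*$. It is known exactly
when these values are positive. Here we find how large $\la_c^*$ is, and
how far it must lie from $\la_c$.

Let $d\ge2$, and let $\rho$ be a nonnegative random variable with law
$\mu$, where $\mu(\{0\})<1$. Write $B(x,r)$ for the closed Euclidean ball
with centre $x$ and radius $r$, write $o$ for the origin and
$B(r):=B(o,r)$, and let $\omega_d$ be the volume of $B(1)$. Given
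$\la>0$, take a Poisson process on $\R^d\times[0,\infty)$ with intensity
measure $\la\,dz\,\mu(dr)$. Its points $(z,r)$ are identified with the
balls $B(z,r)$ and called \emph{grains}. The \emph{occupied region}
$Z_\la$ is the union of the grains, and the \emph{vacant region} is
$Z_\la^*:=\R^d\setminus Z_\la$. A set \emph{percolates} if it has an
unbounded connected component. Put
$$
\la_c:=\inf\{\la:\Pr[Z_\la\text{ percolates}]>0\},\qquad
\la_c^*:=\inf\{\la:\Pr[Z^*_\la\text{ percolates}]=0\}.
$$
If $\E[\rho^d]=\infty$ then the grains cover $\R^d$ almost surely
\cite{Hall}. Otherwise $\la_c>0$, by a theorem of Gou\'er\'e
\cite{Gou08}. The corresponding result for the vacant region is due to
Penrose and, independently, to Ahlberg, Tassion and Teixeira:

\begin{theo}
\label{thm:known}
{\rm \cite{Pen18,ATT}}
Suppose $\E[\rho^d]<\infty$. Then $\la_c^*>0$. Moreover
$\la_c^*=\la_c$ for $d=2$, and $\la_c^*\ge\la_c$ for $d\ge3$.
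\end{theo}

More is known when $\rho$ is deterministic. In that case Sarkar
\cite{Sarkar} showed that $\la_c^*>\la_c$ for $d\ge3$. Recently
Charbonneau and Michelen \cite{CM} proved, again for deterministic
$\rho$, that $d/2\le\la_c^*\omega_d\rho^d\le5d$ for all large $d$.
Our main result gives the order of $\la_c^*$ for every radius
distribution. Define
$$
M=M(\mu):=\sup_{s>0}\ \omega_d\int_{[s,2s)}r^d\,\mu(dr).
$$

\begin{theo}
\label{thm:main}
There are absolute constants $c,C\in(0,\infty)$ such that for every
$d\ge2$ and every $\mu$ with $\E[\rho^d]<\infty$,
$$
\frac{c\,d}{M}\le\la_c^*\le\frac{C\,d}{M}.
$$
\end{theo}

The volume fraction of $Z^*_\la$ is $\exp(-\la\omega_d\E[\rho^d])$, and
$M\le\omega_d\E[\rho^d]$. Thus, whatever the radius distribution, the
vacant region percolates if its volume fraction exceeds $e^{-cd}$.
Theorem \ref{thm:main} says more than this: contributions from different
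scales do not accumulate, provided their sum is finite. For fixed $d$,
the quantity $M$ is comparable to $\sup_r r^d\mu([r,\infty))$, which
Gou\'er\'e \cite{Gou09} used to bound $\la_c$ from below. However, any
bound on $\la_c^*$ obtained from $\la_c^*\ge\la_c$ loses a factor
exponential in $d$, as Theorem \ref{thm:ratio} below shows.

Our second result extends Sarkar's inequality to all radius
distributions. It involves the annulus-crossing threshold
$$
\hla:=\inf\Big\{\la:\ \inf_{s>0}\Pr[Z_\la\text{ connects }B(s)\text{ to }
\partial B(2s)]>0\Big\},
$$
which satisfies $\hla\le\la_c$. Duminil-Copin, Raoufi and Tassion
\cite{DCRT} proved that
\begin{equation}
\label{sharp}
\hla=\la_c\qquad\text{if }\E[\rho^{5d-3}]<\infty.
\end{equation}
The case of bounded radii is older; see \cite{MR}.

\begin{theo}
\label{thm:strict}
If $\E[\rho^d]<\infty$ then
\begin{equation}
\label{hex}
\la_c^*\ge(d-2)\la_c+\hla .
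\end{equation}
Moreover $\hla\ge\varepsilon_d\la_c>0$, where $\varepsilon_d$ depends
only on $d$. In particular, $\la_c^*>\la_c$ whenever $d\ge3$.
\end{theo}

Hence for $d\ge3$ there is always an interval of intensities at which
both regions percolate. In high dimensions the gap is much wider, and we
can identify its smallest possible size.

\begin{theo}
\label{thm:ratio}
There are absolute constants $c',C'\in(0,\infty)$ such that for every
$d\ge2$,
$$
c'\,d\,2^d\le\inf_\mu\frac{\la_c^*}{\la_c}\le C'\,d\,2^d,
$$
where the infimum is over all $\mu$ with $\E[\rho^d]<\infty$.
\end{theo}

Whenever $\hla=\la_c$, inequality (\ref{hex}) becomes
$\la_c^*\ge(d-1)\la_c$, which is an equality in the plane. This applies
under the condition in (\ref{sharp}), and also, by Dembin and Tassion
\cite{DT}, to the laws proportional to $r^{-d-1-\delta}\one\{r\ge1\}dr$
for all but countably many $\delta>0$. By Theorem \ref{thm:ratio}, the
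same inequality holds for all $\mu$ once $d$ is large. We have not
proved it for all $\mu$ in the finitely many remaining dimensions, and we
do not determine the best constants in Theorems \ref{thm:main} and
\ref{thm:ratio}.

We finish this section by describing the methods. Theorem
\ref{thm:strict} is proved first, in Section \ref{secstrict}, since it
supplies the lower bound of Theorem \ref{thm:main} in low dimensions. The
idea is that $d-1$ sets with small components cannot together block all
paths to infinity. This is a relative of Lebesgue's covering theorem and
of the $d$-dimensional Hex theorem \cite{Gale}. We divide the grains
among $d-1$ subcritical models and give all the large grains to one of
them, so that (\ref{sharp}) is needed only for bounded radii.

The lower bound of Theorem \ref{thm:main} in high dimensions (Section
\ref{seclower}) uses a weighted second moment over random paths, as does
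\cite{CM}. The paths in \cite{CM} are adapted to a single radius. We use
instead a fractal curve with fresh randomness at every scale, and show
that the places where two independent copies are close behave like a
subcritical branching process running down the scales. The upper bound
(Section \ref{secupper}) follows the scheme of \cite{CM}, which rests on
tree embeddings as in \cite{Rath}; the local estimate is obtained here by
the double sampling argument of \cite{VC}. For Theorem \ref{thm:ratio}
(Section \ref{secratio}) we also need $\la_c=O(2^{-d}/M)$. This is due to
Penrose \cite{Pen96} for deterministic radii, and we prove it in general
by a second moment argument for oriented paths, in the manner of
\cite{CD}.

From now on we assume $\E[\rho^d]<\infty$, so that almost surely each
bounded set meets only finitely many grains. Grains of radius zero then
affect neither percolation event. We discard them, and regard $\mu$ as a
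finite measure on $(0,\infty)$.

\section{Preparation for the proofs}

We write $|S|$ for the volume of $S\subset\R^d$, and $S_r$ for its closed
$r$-neighbourhood. We shall use the standard bounds
\begin{equation}
\label{omega}
\sqrt{d/(2\pi)}\le\omega_{d-1}/\omega_d\le\sqrt d/2 .
\end{equation}
For non-empty compact $S$ let $w(S):=\E\max_{x\in S}\langle x,U\rangle$,
where $U$ is uniform on the unit sphere. The functional $w$ is
translation invariant and additive under Minkowski sums, and Urysohn's
inequality \cite{Sch} states that $|S|\le\omega_dw(S)^d$.

\begin{lemm}
\label{lemvol}
If $S,S'$ are non-empty compact sets at distance $D$, and $r>0$, then
$$
|S_r\cap S'_r|\le\omega_dr^d
\exp\Big(\frac{d(w(S)+w(S'))}{2r}-\frac{dD^2}{8r^2}\Big).
$$
\end{lemm}
\begin{proof}
We may assume $D\le2r$. If $z$ is within distance $r$ of $x\in S$ and of
$x'\in S'$, then $\|z-(x+x')/2\|^2\le r^2-D^2/4$ by the parallelogram
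law. Hence
$$
S_r\cap S_r'\subset\tfrac12(S+S')+B\big(r-D^2/(8r)\big).
$$
Apply Urysohn's inequality to the right side, and use $1+u\le e^u$.
\end{proof}

Let $\nu$ be a finite measure on $(0,\infty)$ with finite $d$-th moment,
and let $Z(\nu)$ be the union of the grains of a Poisson process with
intensity $dz\,\nu(dr)$. Let $f_\nu(s)$ be the probability that the grains
of radius at most $s$ connect $B(s)$ to $\partial B(2s)$, and let
$g_\nu(s):=s^d\nu((s,10s])$. The next two lemmas are a version of the
multiscale argument of \cite{Gou08,Gou09}, with the summability idea of
\cite{Pen18}.

\begin{lemm}
\label{lemrec}
There is a constant $A\ge1$, depending only on $d$, such that
$f_\nu(10s)\le A(f_\nu(s)^2+g_\nu(s))$ for all $\nu$ and all $s>0$.
\end{lemm}
\begin{proof}
Suppose grains of radius at most $10s$ connect $B(10s)$ to
$\partial B(20s)$. We need only use grains centred in $B(30s)$, and the
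probability that one of these has radius in $(s,10s]$ is at most
$30^d\omega_dg_\nu(s)$. If there is no such grain, the connection uses
only grains of radius at most $s$.

Cover each of the spheres $\partial B(10s)$ and $\partial B(20s)$ by balls
of radius $s$ centred on that sphere, their number depending only on $d$.
For some centre $y$ on the first sphere, grains of radius at most $s$
connect $B(y,s)$ to $\partial B(y,2s)$, and the same holds for some centre
$y'$ on the second. For given $y,y'$ these two events depend on grains
centred in the disjoint balls $B(y,3s)$ and $B(y',3s)$, so they are
independent. The result follows from the union bound.
\end{proof}

Call $s_0>0$ a \emph{starting scale} for $\nu$ if $Af_\nu(s_0)\le1/2$ and
$A^2g_\nu(s)\le1/4$ for all $s\ge s_0$. Call a locally finite union $Y$
of closed balls \emph{fragmented} if, for all $x\in Y$ with $\|x\|$
sufficiently large, the component of $Y$ containing $x$ has diameter at
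most $\|x\|/4$. All components of such a set are bounded.

\begin{lemm}
\label{lemfrag}
If $\nu$ has a starting scale, then $Z(\nu)$ is almost surely fragmented.
\end{lemm}
\begin{proof}
Let $s_0$ be a starting scale and put $s_k:=10^ks_0$. By Lemma
\ref{lemrec} and induction, $Af_\nu(s_k)\le1/2$ for all $k$, and so
$f_\nu(s_{k+1})\le f_\nu(s_k)/2+Ag_\nu(s_k)$. Since
$\sum_kg_\nu(s_k)\le\int r^d\nu(dr)<\infty$, we obtain
$\sum_kf_\nu(s_k)<\infty$.

Cover $B(1000s_k)$ by balls $B(y,s_k)$ centred in it, their number
depending only on $d$. By the Borel--Cantelli lemma, almost surely for all
large $k$, none of these balls is connected to the corresponding
$\partial B(y,2s_k)$ by grains of radius at most $s_k$. Also, a grain
$(z,r)$ that meets $B(1002s_k)$ and has $r>s_k$ satisfies
$\|z\|\le1003r$. The expected number of grains satisfying this last
inequality is finite, so for large $k$ no grain of radius greater than
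$s_k$ meets $B(1002s_k)$. Therefore, for large $k$, every component
meeting $B(1000s_k)$ has diameter at most $4s_k$. Given $x$, apply this
with the $k$ for which $100s_k\le\|x\|<1000s_k$.
\end{proof}

\begin{lemm}
\label{lemstart}
{\rm (a)} If $\la<\hla$ then $\liminf_{s\to\infty}f_{\la\mu}(s)=0$, and
$\la\mu$ has a starting scale.

{\rm (b)} There are $k_d,K_d\in(0,\infty)$, depending only on $d$, such
that $\hla\ge k_d/M$ and $\la_c\le K_d/M$.
\end{lemm}
\begin{proof}
(a) The crossing probability in the definition of $\hla$ is at least
$f_{\la\mu}(s)$, and it is bounded away from zero on bounded sets of $s$.
This gives the first assertion. The second follows because
$g_{\la\mu}(s)\to0$ as $s\to\infty$.

(b) We have $g_{\la\mu}(s)\le4\la M/\omega_d$ for all $s$, and
$f_{\la\mu}(s)\le\la|B(3s)|\to0$ as $s\to0$. Thus if
$\la M\le k_d:=\omega_d/(16A^2)$ then $\la\mu$ has a starting scale, and
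$Z_\la$ is almost surely fragmented. The probability that it connects
$B(s)$ to $\partial B(2s)$ then tends to zero, so $\la\le\hla$.

For the other bound, choose $s$ with
$\omega_d(2s)^d\mu([s,2s))\ge M/2$. Keep only the grains with radius in
$[s,2s)$, and shrink them to radius $s$. The result percolates once
$\la\mu([s,2s))s^d$ exceeds the critical intensity for unit balls, which
is finite \cite{MR}.
\end{proof}

\section{Proof of Theorem \ref{thm:strict}}
\label{secstrict}

The following lemma is deterministic. Its proof uses the basic properties
of the Brouwer degree; see \cite[Chapter 1]{Deim}.

\begin{lemm}
\label{lemtop}
If $Y_1,\ldots,Y_{d-1}\subset\R^d$ are fragmented, then the complement of
$Y:=Y_1\cup\cdots\cup Y_{d-1}$ percolates.
\end{lemm}
\begin{proof}
Suppose it does not. Choose $R\ge5$ so that the diameter bound in the
definition of a fragmented set holds, for each $Y_i$, whenever
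$\|x\|\ge R-1$. Let $\Omega$ be the union of the interior of $B(R)$ with
all components of $\R^d\setminus Y$ that meet $B(R)$. There are finitely
many such components, because only finitely many balls meet $B(R)$ and so
$B(R)\setminus Y$ is semialgebraic. Hence $\Omega$ is bounded and open,
and
$$
\partial\Omega\subset Y\cap\{x:\|x\|\ge R\}.
$$

List the components $Q$ of $Y_1,\ldots,Y_{d-1}$ that meet
$\partial\Omega$. They are compact and finite in number. Choose
$\delta\in(0,1]$ so that distinct listed components of the same $Y_i$ are
more than $2\delta$ apart. For each $Q$ pick $p_Q\in Q$ and put
$h_Q(x):=\max(\delta-\dist(x,Q),0)$. Define
$$
F(x):=\frac{\sum_Qh_Q(x)\,p_Q}{\sum_Qh_Q(x)},\qquad x\in\partial\Omega,
$$
and extend $F$ to a continuous map $\overline\Omega\to\R^d$.

At each $x\in\partial\Omega$, at least one and at most $d-1$ of the
numbers $h_Q(x)$ are non-zero. Hence $F(\partial\Omega)$ lies in a finite
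union $\Sigma$ of affine subspaces of dimension at most $d-2$. The set
$\R^d\setminus\Sigma$ is connected, so $\deg(F,\Omega,y)$ is constant on
it. The constant is zero, since $F(\overline\Omega)$ is bounded.

On the other hand, if $x\in\partial\Omega$ and $h_Q(x)>0$, then
$$
\|p_Q-x\|\le1+(\|x\|+1)/4\le\|x\|/2.
$$
Thus $\|F(x)-x\|\le\|x\|/2$ on $\partial\Omega$, and the linear homotopy
from the identity to $F$ keeps $\partial\Omega$ at distance at least $R/2$
from $o$. It follows that $\deg(F,\Omega,y)=1$ whenever $\|y\|<R/2$. Some
such $y$ lies outside $\Sigma$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By Lemma \ref{lemstart}(b) we have $\hla>0$ and
$\hla\ge(k_d/K_d)\la_c$, so it remains to prove (\ref{hex}). Fix
$\la\in(0,\la_c)$ and $\la'\in(0,\hla)$. For $s_0>0$, define
$$
\nu:=\la\mu|_{(0,s_0]},\qquad
\nu':=\la'\mu+(d-2)\la\mu|_{(s_0,\infty)}.
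$$
Then $f_{\nu'}(s_0)=f_{\la'\mu}(s_0)$, and for $s\ge s_0$,
$$
g_{\nu'}(s)\le(\la'+(d-2)\la)\int_{(s_0,\infty)}r^d\mu(dr).
$$
By Lemma \ref{lemstart}(a) we can therefore choose $s_0$ so that it is a
starting scale for $\nu'$, and so that $\nu\ne0$.

Deleting grains cannot lower $\la_c$, so $\la$ is below the occupied
threshold for $\mu|_{(0,s_0]}$. This measure has bounded support. By
(\ref{sharp}) and Lemma \ref{lemstart}(a), applied to it after
normalization, $\nu$ also has a starting scale.

Now take independent random sets $Y_1,\ldots,Y_{d-1}$, the first $d-2$
distributed as $Z(\nu)$ and the last as $Z(\nu')$. Their union is
distributed as $Z_{(d-2)\la+\la'}$. By Lemmas \ref{lemfrag} and
\ref{lemtop} its complement percolates almost surely. Thus
$\la_c^*\ge(d-2)\la+\la'$, and (\ref{hex}) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the lower bound}
\label{seclower}

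By (\ref{hex}) and Lemma \ref{lemstart}(b), $\la_c^*\ge k_d/M$ for every
$d$. We may therefore assume that $d$ exceeds a large absolute constant.
All constants in this section, including those implied by $O(\cdot)$, are
absolute.

By Assouad's embedding theorem \cite{Ass}, there are constants $m$ and $K$
and a map $\Gamma:[0,\infty)\to\R^m$, with $\Gamma(0)=o$, such that
\begin{equation}
\label{assouad}
K^{-1}|t-u|^{1/2}\le\|\Gamma(t)-\Gamma(u)\|\le K|t-u|^{1/2},\qquad t,u\ge0.
\end{equation}
Put $n:=d-m$, $L:=500$ and $\delta:=1/100$. For $j\in\Z$, a
\emph{$j$-interval} is an interval $[kL^{2j},(k+1)L^{2j}]$ with $k\ge0$ an
integer; we call $k$ its index. Let $\xi_{j,k}$, for $j\in\Z$ and $k\ge1$,
be independent and uniform on the unit ball of $\R^n$, and let
$\xi_{j,0}:=o$. Let $\phi_j:[0,\infty)\to\R^n$ be affine on each
$j$-interval, with $\phi_j(kL^{2j})=L^j\xi_{j,k}$. Then
$\|\phi_j\|\le L^j$, and $\phi_j$ is Lipschitz with constant $2L^{-j}$.
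Hence $\phi:=\sum_{j\in\Z}\phi_j$ is well defined, and
\begin{equation}
\label{holder}
\|\phi(t)-\phi(u)\|\le\sum_{j\in\Z}2\min(L^j,L^{-j}|t-u|)\le8|t-u|^{1/2}.
\end{equation}
Our random curve is $\gamma:=(\Gamma,\phi)$. It starts at $o$, and we take
it to be independent of the grains. Let $\gamma'=(\Gamma,\phi')$ be an
independent copy, built from variables $\xi'_{j,k}$.

Fix $J\in\Z$ and set $T:=L^{2J}$. Let $\I_j$ be the set of $j$-intervals
that meet $[0,T)$. For such an interval $I$, put
$\Delta(I):=\min_{t\in I}\|\phi(t)-\phi'(t)\|$. Let $\Theta$ be the
measure, under $\la\,dz\,\mu(dr)$, of the set of balls that meet both
$\gamma([0,T])$ and $\gamma'([0,T])$. Finally, set
$$
\Phi_j:=\la\omega_d\int_{[\sqrt dL^j,\sqrt dL^{j+1})}r^d\mu(dr).
$$
Note that $\Phi_j\le9\la M$ and $\sum_j\Phi_j=\la\omega_d\E[\rho^d]<\infty$.

\begin{lemm}
\label{lemoverlap}
There are constants $c_1,C_1>0$ such that
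$$
\Theta\le C_1\sum_{j\in\Z}\Phi_j\sum_{I\in\I_j}
\exp\big(-c_1L^{-2j}\Delta(I)^2\big).
$$
\end{lemm}
\begin{proof}
Let $I,I'\in\I_j$. We first bound $w(\gamma(I))$ by chaining. Since
$\E e^{\langle v,U\rangle}\le e^{\|v\|^2/(2d)}$ for $v\in\R^d$, any set of
at most $N$ vectors of norm at most $a$ has $w\le a\sqrt{(2\log N)/d}$.
For $t\in I$ other than the right endpoint, let $t_i$ be obtained by
rounding $t$ down to the grid that divides $I$ into $2^i$ equal parts. As
$t$ varies, $\gamma(t_i)-\gamma(t_{i-1})$ takes at most $2^i$ values. By
(\ref{assouad}) and (\ref{holder}), each has norm at most
$(K+8)2^{-i/2}L^j$. Summing over $i\ge1$ gives
$w(\gamma(I))=O(L^j/\sqrt d)$, and the same bound holds for $\gamma'(I')$.

Next, for $t\in I$ and $u\in I'$, (\ref{assouad}) and (\ref{holder}) give
$$
|t-u|\le K^2\|\gamma(t)-\gamma'(u)\|^2,\qquad
\Delta(I)\le(1+8K)\|\gamma(t)-\gamma'(u)\|.
$$
So the squared distance between $\gamma(I)$ and $\gamma'(I')$ is at least
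a positive constant times $\Delta(I)^2+\dist(I,I')$. By Lemma
\ref{lemvol}, for $r\in[\sqrt dL^j,\sqrt dL^{j+1})$ we have
$$
|\gamma(I)_r\cap\gamma'(I')_r|\le O(1)\,\omega_dr^d
\exp\big(-c_1L^{-2j}(\Delta(I)^2+\dist(I,I'))\big),
$$
for some $c_1>0$. Now sum over $I'$, using
$\sum_{I'}\exp(-c_1L^{-2j}\dist(I,I'))=O(1)$. Then sum over $I$, integrate
against $\la\mu(dr)$, and sum over $j$.
\end{proof}

Put $h_j:=\sum_{i\ge j}(\phi_i-\phi_i')$. Say that $I\in\I_j$ is
\emph{close} if $\min_{t\in I}\|h_j(t)\|\le\delta L^j$, and let $N_j$ be
the number of close intervals in $\I_j$. We record three facts.
\begin{enumerate}
\item[(i)] The interval of index zero is close, since $h_j(0)=o$. In
particular $N_j=1$ for $j\ge J$.
\item[(ii)] If $I\in\I_j$ is close then so is the $(j+1)$-interval
containing it, since $\|h_{j+1}-h_j\|\le2L^j$ and $\delta+2\le\delta L$.
\item[(iii)] If $I\in\I_j$ is not close then $\Delta(I)\ge\delta L^j/2$,
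since $\|\phi-\phi'-h_j\|\le2L^j/(L-1)\le\delta L^j/2$.
\end{enumerate}

\begin{lemm}
\label{lemclose}
There is a constant $C_2$ such that $\Theta\le\sum_{j\in\Z}a_jN_j$, where
$a_j:=C_2\sum_{i\le j}2^{i-j}\Phi_i$.
\end{lemm}
\begin{proof}
Assign each $I\in\I_i$ to the least $j\ge i$ such that the $j$-interval
containing $I$ is close. Such a $j$ exists by (i). At most
$L^{2(j-i)}N_j$ members of $\I_i$ are assigned to $j$. If $j>i$, each of
them has $\Delta(I)\ge\delta L^{j-1}/2$ by (iii). Their total contribution
to $\sum_{I\in\I_i}\exp(-c_1L^{-2i}\Delta(I)^2)$ is thus at most
$$
N_jL^{2(j-i)}\exp\big(-c_1\delta^2L^{2(j-i-1)}/4\big)=O(2^{i-j})N_j .
$$
For $j=i$ the contribution is at most $N_j$. Now apply Lemma
\ref{lemoverlap}.
\end{proof}

\begin{lemm}
\label{lemmoment}
If $\sup_ja_j\le d/4$, then
$\E\exp(\sum_ja_jN_j)\le\exp(2\sum_ja_j)$.
\end{lemm}
\begin{proof}
Let $\F_j$ be generated by the variables $\xi_{i,k},\xi'_{i,k}$ with
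$i\ge j$, so that $N_j$ is $\F_j$-measurable. Consider $I\in\I_j$ with
index $k\ge1$. The function $h_j$ is Lipschitz with constant $5L^{-j}$. So
if $I$ is close, then $\|h_j(t)\|\le2\delta L^j$ at one of the $501$
points $t$ that divide $I$ into $500$ equal parts. At each such point,
$L^{-j}h_j(t)$ is a convex combination of $\xi_{j,k}$ and $\xi_{j,k+1}$,
plus terms not involving these two variables. One of the two coefficients
is at least $1/2$. Conditioning on all variables except the corresponding
one, we find
$$
\Pr[I\text{ is close}\mid\F_{j+1}]\le501(4\delta)^n=501\cdot25^{m-d}\le e^{-2d},
$$
as $d$ is large. Given $\F_{j+1}$, these events are independent for
indices of the same parity. Hence any $l$ given intervals of non-zero
index are all close with conditional probability at most $e^{-dl}$.

By (ii), the close members of $\I_j$ belong to an $\F_{j+1}$-measurable
family of at most $L^2N_{j+1}$ intervals. Let $0\le\beta\le d/2$. Write
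$e^{\beta(N_j-1)}$ as the product of
$1+(e^\beta-1)\one\{I\text{ is close}\}$ over the intervals of non-zero
index in this family, and expand. This gives
\begin{equation}
\label{step}
\E[e^{\beta N_j}\mid\F_{j+1}]
\le e^\beta\big(1+e^{-d}(e^\beta-1)\big)^{L^2N_{j+1}}
\le\exp(\beta+\beta N_{j+1}/2),
\end{equation}
where we used $e^\beta-1\le\beta e^{d/2}$ and $L^2e^{-d/2}\le1/2$.

Set $\beta_j:=\sum_{i\le j}2^{i-j}a_i$. Then $a_j\le\beta_j\le d/2$ and
$\beta_{j+1}=a_{j+1}+\beta_j/2$. Fix $j_0<J$. Replace $a_{j_0}$ by
$\beta_{j_0}$, and apply (\ref{step}) with $\beta=\beta_j$ successively
for $j=j_0,\ldots,J-1$. Since $N_j=1$ for $j\ge J$, we obtain
$$
\E\exp\Big(\sum_{j\ge j_0}a_jN_j\Big)\le\exp\Big(\sum_{j\ge j_0}\beta_j\Big)
\le\exp\Big(2\sum_{j\in\Z}a_j\Big).
$$
Let $j_0\to-\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
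Suppose $\la M\le d/(72C_2)$. Then $a_j\le18C_2\la M\le d/4$ for all $j$.
Let $H(\gamma)<\infty$ be the measure, under $\la\,dz\,\mu(dr)$, of the set
of balls that meet $\gamma([0,T])$. Define
$$
W:=\E\big[e^{H(\gamma)}\one\{\gamma([0,T])\subset Z_\la^*\}\bigm|Z_\la\big].
$$
Given $\gamma$, the curve is vacant up to time $T$ with probability
$e^{-H(\gamma)}$. Given $\gamma$ and $\gamma'$, both are vacant up to time
$T$ with probability $e^{-H(\gamma)-H(\gamma')+\Theta}$. Hence $\E W=1$,
and by Lemmas \ref{lemclose} and \ref{lemmoment},
$$
\E[W^2]=\E[e^\Theta]\le\exp\big(4C_2\la\omega_d\E[\rho^d]\big).
$$
By the Cauchy--Schwarz inequality, $\Pr[W>0]\ge1/\E[W^2]$. If $W>0$, then
by (\ref{assouad}) there is a vacant path from $o$ to a point at distance
at least $T^{1/2}/K$. Letting $J\to\infty$, we see that $o$ lies in an
unbounded component of $Z_\la^*$ with probability at least
$\exp(-4C_2\la\omega_d\E[\rho^d])>0$. Therefore
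$\la_c^*\ge d/(72C_2M)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the upper bound}
\label{secupper}

Here $d\ge2$ is arbitrary. Dilating space leaves $\la M$ unchanged, so we
may assume that
$$
\Phi:=\la\omega_d\int_{[1,2)}r^d\mu(dr)\ge\la M/2 .
$$
We discard the grains with radius outside $[1,2)$, which only enlarges the
vacant region.

\begin{lemm}
\label{lemcover}
Suppose $\Phi\ge32$. Let $\eta$ be a Poisson process of closed balls whose
total intensity is at most $\Phi$. Let $S\subset\R^d$, and suppose each
point of $S$ lies in at least $\Phi/4$ balls of $\eta$ in expectation. Then
the probability $p$ that $\eta$ fails to cover $S$ is at most
$2\cdot32^{d+1}e^{-\Phi/50}$.
\end{lemm}
\begin{proof}
Let $\eta'$ be an independent copy of $\eta$. The uncovered part of $S$ is
relatively open. If it is non-empty, let $x$ be its first point in a fixed
countable dense subset of $S$. By Chebyshev's inequality, given $\eta$,
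the point $x$ lies in at least $\Phi/8$ balls of $\eta'$ with probability
at least $1-16/\Phi\ge1/2$. So with probability at least $p/2$, some point
lies in at least $\Phi/8$ balls of $\eta+\eta'$, all of which belong to
$\eta'$.

Now condition on $\eta+\eta'$, and let $N$ be its number of balls. These
are allocated to $\eta$ or $\eta'$ by independent fair coins. Under the map
$x\mapsto(x,\|x\|^2)$, membership of a ball becomes membership of a
half-space of $\R^{d+1}$. Hence, as $x$ varies, the set of balls containing
$x$ takes at most $\sum_{i\le d+1}\binom Ni$ values. Since
$\E\binom Ni\le(2\Phi)^i/i!$, the union bound gives
$$
\frac p2\le2^{-\Phi/8}\sum_{i=0}^{d+1}\frac{(2\Phi)^i}{i!}
\le2^{-\Phi/8}\,32^{d+1}e^{\Phi/16}\le32^{d+1}e^{-\Phi/50}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For $j\ge0$ put $b_j:=12^j/\sqrt d$. Let $\Net_j$ be a maximal subset of
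$\R^d$ that contains $o$ and has all pairwise distances at least $b_j$.
The only \emph{$0$-tree} at $x\in\Net_0$ is $\{x\}$. For $j\ge1$, a
\emph{$j$-tree} at $x\in\Net_j$ is the union of a $(j-1)$-tree at $y$ and a
$(j-1)$-tree at $y'$, where
$$
y,y'\in\Net_{j-1}\cap B(x,5b_j),\qquad\|y-y'\|\ge2b_j.
$$
By induction, a $j$-tree at $x$ lies in $B(x,6b_j)$. Its two halves are
therefore at distance at least $2b_j-12b_{j-1}=b_j$, and it has $2^j$
points. Comparing volumes shows that there are at most $121^d$ choices for
each of $y$ and $y'$. So there are at most $121^{2d(2^j-1)}$ $j$-trees at
$x$.

Say that $x\in\Net_j$ is \emph{$j$-crossed} if a vacant path joins
$B(x,b_j)$ to $\partial B(x,4b_j)$. If this happens and $j\ge1$, take
points of the path at distances $b_j$ and $4b_j$ from $x$, and take
$y,y'\in\Net_{j-1}$ within distance $b_{j-1}$ of them. Then $y,y'$ satisfy
the conditions displayed above, and both are $(j-1)$-crossed. By induction,
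there is a $j$-tree at $x$ such that $B(y,b_0)$ contains a vacant point for
each of its points $y$.

Fix a $j$-tree. For each of its points $y$, let $\eta_y$ consist of the
grains that contain $y$ and no other point of the tree. These are
independent Poisson processes, each of total intensity at most $\Phi$. The
other points of the tree fall into groups indexed by $i=1,\ldots,j$, where
group $i$ has $2^{i-1}$ points, all at distance at least $b_i$ from $y$. By
Lemma \ref{lemvol} for singletons, the expected number of grains containing
$y$ and another point of the tree is at most
$$
\Phi\sum_{i\ge1}2^{i-1}\exp(-144^i/32)\le\Phi/4.
$$
Also, for $x\in B(y,b_0)$ and $r\ge1$, (\ref{omega}) gives
$$
|B(y,r)\setminus B(x,r)|\le b_0\,\omega_{d-1}r^{d-1}\le\omega_dr^d/2.
$$
Thus each $x\in B(y,b_0)$ lies in at least $\Phi/4$ grains of $\eta_y$ in
expectation. If $\Phi\ge32$, then by Lemma \ref{lemcover}, independence and
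the union bound over trees,
$$
\Pr[o\text{ is $j$-crossed}]\le
\big(121^{2d}\cdot2\cdot32^{d+1}e^{-\Phi/50}\big)^{2^j}.
$$
This tends to zero as $j\to\infty$ if $\Phi$ exceeds a large absolute
constant times $d$. If the (open) vacant region percolates, then $o$ is
$j$-crossed for all large $j$. So for such $\Phi$ it almost surely does not
percolate, and $\la_c^*\le Cd/M$.
\end{proof}

\section{Proof of Theorem \ref{thm:ratio}}
\label{secratio}

We use the following case of a theorem of Bobkov and Chistyakov
\cite[Theorem 1]{BC}. If $k$ independent random vectors in $\R^n$ have
densities bounded by $1/V$, then their sum has a density bounded by
$(e/k)^{n/2}/V$.

\begin{lemm}
\label{lemocc}
If $d\ge4$ then $\la_c\le480\cdot2^{-d}/M$.
\end{lemm}
\begin{proof}
Since $(6/5)^4>2$, after a dilation we may assume that
$$
\Phi:=\la\omega_d\int_{[1,6/5)}r^d\mu(dr)\ge\la M/8.
$$
We restrict $\mu$ to $[1,6/5)$. Put $n:=d-1$ and $\sigma:=(1-1/d)^{1/2}$.
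For $k\ge1$, layer $k$ consists of the grains whose centre has first
coordinate in $[k/\sqrt d,(k+1)/\sqrt d)$. Dropping that coordinate, we
obtain independent Poisson processes $X_k$ of points $v=(x,r)$ in
$\R^n\times[1,6/5)$, each with intensity measure
$\Lambda(dv):=\la d^{-1/2}dx\,\mu(dr)$. For $v'=(x',r')$, write $v\sim v'$
if $\|x-x'\|\le2\sigma\sqrt{rr'}$. Grains in consecutive layers with
$v\sim v'$ intersect, because
$$
4\sigma^2rr'+4/d\le4rr'\le(r+r')^2.
$$

Set $V:=\omega_n(2\sigma)^n$, $\alpha:=\la d^{-1/2}\int r^n\mu(dr)$ and
$\kappa:=\alpha V$. By (\ref{omega}) and $\sigma^n\ge e^{-1/2}$, we have
$\kappa\ge2^d\Phi/10\ge2^d\la M/80$. It thus suffices to show that $Z_\la$
percolates with positive probability when $\kappa>6$.

Define
$$
p_1(v,v'):=\kappa^{-1}(r'/r)^{n/2}\one\{v\sim v'\}.
$$
This is the transition density, with respect to $\Lambda$, of the following
Markov chain. From $(x,r)$, choose $r'$ according to the probability
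measure $\pi(dr'):=\alpha^{-1}\la d^{-1/2}(r')^n\mu(dr')$, and then choose
$x'$ uniformly in the ball of radius $2\sigma\sqrt{rr'}$ about $x$. Let
$p_l$ be the $l$-step density, and put $\psi(v):=r^{-n/2}$. Directly from
the definition,
$$
\int p_1(v,v')^2\psi(v')\Lambda(dv')=\kappa^{-1}\psi(v).
$$

For $l\ge2$ we have $p_l(v,v')=\alpha^{-1}(r')^nq(x')$, where $q$ is the
density of the position after $l$ steps from $v$, given that the final
radius is $r'$. Given all the radii, the displacement is a sum of $l$
independent symmetric vectors with densities at most $1/V$. The integral of
the square of its density is the value at $o$ of the continuous density of
a sum of $2l$ such vectors. By the bound quoted above and Jensen's
inequality, $\int q^2\le(e/(2l))^{n/2}/V$. Hence
\begin{align*}
\int p_l(v,v')^2\psi(v')\Lambda(dv')
&\le\kappa^{-1}\Big(\frac e{2l}\Big)^{n/2}\int(r')^{n/2}\pi(dr')\\
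&\le\kappa^{-1}\Big(\frac{(6/5)^2e}{2l}\Big)^{n/2}\psi(v)
\le\kappa^{-1}(2/l)^{3/2}\psi(v),
\end{align*}
since $n\ge3$. As $1+\sum_{l\ge2}(2/l)^{3/2}<6$, we conclude that
\begin{equation}
\label{kernel}
\sum_{l\ge1}\int p_l(v,v')^2\psi(v')\Lambda(dv')\le(6/\kappa)\psi(v).
\end{equation}

Let $v_0:=(o,1)$, and define
$$
W_N:=\sum_{v_1\in X_1,\ldots,v_N\in X_N}\ \prod_{k=1}^Np_1(v_{k-1},v_k).
$$
By the Mecke formula \cite{LP}, $\E W_N=1$. To compute $\E[W_N^2]$, classify
pairs of sequences by the layers $k_1<\cdots<k_i$ in which they agree. With
$k_0:=0$ and $u_0:=v_0$, the same formula gives
$$
\E[W_N^2]=\sum_{i\ge0}\ \sum_{0<k_1<\cdots<k_i\le N}
\int\prod_{j=1}^ip_{k_j-k_{j-1}}(u_{j-1},u_j)^2\,
\Lambda(du_1)\cdots\Lambda(du_i).
$$
Insert the factor $(6/5)^{n/2}\psi(u_i)\ge1$ and apply (\ref{kernel})
$i$ times. This yields $\E[W_N^2]\le(6/5)^{n/2}\sum_{i\ge0}(6/\kappa)^i$.

If $\kappa>6$, it follows that $\Pr[W_N>0]$ is bounded away from zero. These
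events decrease in $N$, so with positive probability they all occur. Only
finitely many $v_1\in X_1$ satisfy $v_0\sim v_1$, and so one of these grains
is then connected to grains in every layer. Its component is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
By Lemma \ref{lemocc} for $d\ge4$, and Lemma \ref{lemstart}(b) for $d=2,3$,
the product $2^dM\la_c$ is bounded by an absolute constant. Together with
the lower bound in Theorem \ref{thm:main}, this gives
$\la_c^*\ge c'd2^d\la_c$ for every $\mu$.

For the other inequality take $\rho\equiv1$, so that $M=\omega_d$. Each
grain meets $2^d\omega_d\la$ others on average, and comparison with a
branching process gives $\la_c\ge2^{-d}/\omega_d$ (see \cite{MR,Pen96}).
The upper bound in Theorem \ref{thm:main} then shows that
$\la_c^*/\la_c\le Cd2^d$.
\end{proof}

\end{document}
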